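\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,geometry,cite,hyperref}

\def\Aslb{A^b_{\rm sl}}
\def\Adirb{A^b_{\rm dir}}
\def\Adirc{A^c_{\rm dir}}
\def\ImC{{\rm Im}(C_L^*C_R)}
\def\ReC{{\rm Re}(C_L^*C_R)}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf\Large Muon rescattering limits direct CP violation\\[2mm]
as a source of the D{\O} like-sign dimuon charge asymmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.4cm}

A direct CP asymmetry of 0.3\% (1\%) in semileptonic $b$ ($c$) decays has been proposed as the origin of the D\O\ like-sign dimuon asymmetry. Direct measurements allow these values, and the existing theoretical limit is a dimensional estimate for the total rate. We show that once the detector acceptance is included, the leading asymmetry is of order $\alpha$ rather than $G_Fm_b^2$. We compute it in closed form for general vector currents and prove that it is then at most $\alpha/6$ ($\alpha/12$) for any acceptance that rises with the muon energy. We also derive bounds for arbitrary contact interactions, invisible final states and four-quark amplitudes. At leading order in the heavy-quark expansion, for acceptances as steep as $E_\mu^4$, they read $|\Adirb|\le(0.043+0.34f_b)\%$ and $|\Adirc|\le(0.003+0.30f_c)\%$, where $f_{b,c}$ is the fraction of the semimuonic width going to non-standard final states. The charm proposal thus fails for all couplings, and the beauty proposal needs $f_b\gtrsim0.7$.

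\section{Introduction}

The like-sign dimuon charge asymmetry measured by D\O\ remains unexplained. Expressed as an asymmetry in $B_{d,s}$ mixing, the result of Ref.~\cite{D011} is
\begin{equation}
\Aslb=(-0.787\pm0.172\pm0.093)\%\,,
\label{eq:D0}
\end{equation}
while the Standard Model (SM) gives a few times $10^{-4}$ in magnitude. The final analysis~\cite{D013} includes CP violation in the interference of mixing and decay~\cite{BH}. It lowers the value to $(-0.496\pm0.168)\%$, but its full set of asymmetries still differs from the SM by $3.6\sigma$.

Descotes-Genon and Kamenik~\cite{DGK} observed that Eq.~\eqref{eq:D0} would also follow from a direct CP asymmetry in semileptonic $b$ or $c$ decays, of size
\begin{equation}
\Adirb=(0.28\pm0.07)\%\qquad\text{or}\qquad\Adirc=(0.93\pm0.29)\%\,.
\label{eq:need}
\end{equation}
They estimated that data allowed up to 1.2\% and 6\%, respectively. The D\O\ single-muon asymmetry gives only a mild constraint~\cite{BH}. Following a suggestion of Ref.~\cite{Gedalia}, ATLAS used top-quark events to obtain $\Adirb=(0.5\pm0.5)\%$ and $\Adirc=(1.0\pm1.0)\%$~\cite{ATLAS}. These are compatible both with zero and with Eq.~\eqref{eq:need}.

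On the theory side, CPT forbids an asymmetry in the total semileptonic rate at lowest weak order~\cite{PT}. Bar-Shalom, Eilam, Gronau and Rosner~\cite{BEGR} found $-3\times10^{-9}$ at the next order in the SM (see also Ref.~\cite{GR}), and estimated a generic ceiling of a few times $10^{-6}$ for New Physics (NP). Ref.~\cite{DGK} suggested two ways around this ceiling: interference between broad invisible fermions, and a four-quark interaction mediated by a light $Z'$.

There is a third gap in the argument. D\O\ does not measure a total rate, since it accepts hard muons more often than soft ones, and energy distributions can violate CP when total rates do not~\cite{ABES}. The necessary phase is supplied by photon exchange in the final state, which is familiar from T-odd correlations in $\beta$ decay~\cite{JTW}. The CP-even QED corrections to inclusive semileptonic $B$ decays are known~\cite{Bigi}. To our knowledge the CP-odd spectrum has been neither computed nor bounded. Here we do both, and we also settle the size of the two mechanisms of Ref.~\cite{DGK}.

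In Sec.~\ref{sec:exp} we define the asymmetries that enter the measurement. In Sec.~\ref{sec:role} we relate them to muon rescattering and compute the CP-odd spectrum. Section~\ref{sec:bounds} contains the bounds, which are evaluated in Sec.~\ref{sec:num}. We conclude in Sec.~\ref{sec:end}.

\section{The asymmetries entering the experimental analysis}
\label{sec:exp}

Let $y=2E_\mu/m_Q$, with $Q=b,c$ and $E_\mu$ the muon energy in the rest frame of the unpolarized parent hadron. Averaging the selection over the production kinematics and the muon direction gives an acceptance $w(y)\ge0$. It is the same for both charges once detector asymmetries are subtracted. The quantity that plays the role of $A^Q_{\rm dir}$ is therefore
\begin{equation}
A[w]=\frac{\Gamma[w]-\bar\Gamma[w]}{\Gamma[w]+\bar\Gamma[w]}\,,\qquad
\Gamma[w]=\int dy\,w(y)\,\frac{d\Gamma(Q\to\mu X)}{dy}\,,
\end{equation}
where $\bar\Gamma$ refers to $\bar Q$. For charm this is opposite in sign to the convention of Ref.~\cite{DGK}, which will not matter. With the D\O\ sample composition, the measured combination is $0.312\,\Aslb-0.849\,\Adirb-0.250\,\Adirc$~\cite{DGK}. Direct CP violation thus shifts the extracted mixing asymmetry by
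\begin{equation}
\Delta\Aslb=-2.72\,\Adirb-0.80\,\Adirc\,.
\label{eq:shift}
\end{equation}

We write $\Gamma_\mu$ for the CP-averaged semimuonic width, $\mathcal B$ for its branching fraction, $\rho(y)$ for its spectrum normalized to one, and $\av{w}=\int w\rho\,dy$.

To our knowledge D\O\ has not published $w$, so we keep it general in the derivations. For numbers we use the following model. A muon emitted at an angle $\theta^*$ by a relativistic parent carries a fraction $y(1+\cos\theta^*)/2$ of its momentum. If the parent spectrum falls as $p_T^{-n-1}$, a threshold on the muon $p_T$ gives $w\propto y^n$. We take $n=2,3,4$ as representative.

\section{The role of muon rescattering}
\label{sec:role}

\subsection{CPT and invisible final states}

Let $H_w$ contain all interactions, standard or new, that change the heavy flavour. We work to first order in $H_w$, and denote by $S$ the scattering matrix of all other interactions. The amplitudes $\mathcal A_f=\langle f,{\rm out}|H_w|H_Q\rangle$ of the parent hadron $H_Q$ form a vector $\mathcal A$. Then $\Gamma[w]=\mathcal A^\dagger W\mathcal A$, where $W$ multiplies a semimuonic state by $w(y)$ and annihilates the other states.

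CPT exchanges in and out states, so the antiparticle amplitudes are $(S^\dagger\mathcal A)_f^*$, up to phases and a reversal of spins~\cite{GH}. Since $W$ does not depend on spins,
\begin{equation}
\Gamma[w]-\bar\Gamma[w]=\mathcal A^\dagger\,(W-SWS^\dagger)\,\mathcal A\,.
\label{eq:CPT}
\end{equation}
If the muon does not interact after its production, $S$ commutes with $W$, and $A[w]=0$ for every $w$. This simple extension of the argument of Ref.~\cite{PT} holds to all orders in QCD and in the interactions of any invisible sector.

In particular, the first mechanism of Ref.~\cite{DGK} gives no asymmetry by itself. There, operators $\bar cb\,\bar\mu\chi_i$ produce broad fermions $\chi_{1,2}$ with a common invisible decay mode. Their decays belong to $S$ and do not involve the muon. To see the cancellation explicitly, suppress spin indices and write the inverse propagator matrix as $G^{-1}=D+i\gamma$, with $D$ and $\gamma$ Hermitian. For production couplings $c_i$, the two conjugate rates are proportional to $c^\dagger G^\dagger\gamma Gc$ and $c^\dagger G\gamma G^\dagger c$. Both equal $c^\dagger(G^\dagger-G)c/2i$. A sum of two Breit--Wigner amplitudes misses this, because it omits the off-diagonal width implied by the common decay mode.

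From now on we work at leading order in the heavy-quark expansion and in $\alpha_s$, as in Ref.~\cite{BEGR}, and we neglect $m_\mu$. Setting $S=e^{2i\delta}$ and $\mathcal A=e^{i\delta}a$, Eq.~\eqref{eq:CPT} gives, to first order in the Hermitian operator $\delta$,
\begin{equation}
A[w]=\frac{a^\dagger\,i[W,\delta]\,a}{a^\dagger Wa}
=-\frac{2\,{\rm Im}\,(a^\dagger W\delta\,a)}{\av{w}\,\Gamma_\mu}\,.
\label{eq:master}
\end{equation}
Here $a$ may be replaced by the tree amplitude. The electromagnetic and weak parts of $\delta$ contribute additively, $A=A_{\rm em}+A_{\rm weak}$.

\subsection{Photon exchange}

At order $\alpha$, only the elastic scattering of the muon on the daughter quark contributes to Eq.~\eqref{eq:master}. States with real photons enter its numerator at order $\alpha^2$. The force is attractive, with strength
\begin{equation}
\eta=2\alpha/3\quad(b\to c\mu^-)\,,\qquad \eta=\alpha/3\quad(c\to s\mu^+)\,.
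\end{equation}
We set $m_Q=1$. Let $\sqrt r$ be the daughter-quark mass and $\sqrt s$ the mass of the quark--muon pair, and define
\begin{equation}
x=\sqrt{r/s}\,,\qquad t=1-x^2\,.
\end{equation}
In the rest frame of the pair the muon has energy $\omega=t\sqrt s/2$ and direction $\mathbf n$. Its helicity is conserved. We take it to be negative, since the other case follows by parity.

Let $\xi_\pm$ be the eigenspinors of $\boldsymbol\sigma\cdot\mathbf n$. The muon spinor is $\sqrt{2\omega}\,\xi_-$. The Weyl components of the quark spinor are $s^{1/4}(\phi_L,\phi_R)$, with
\begin{equation}
(\phi_L,\phi_R)=(\xi_+,x\xi_+)\quad(h=0)\,,\qquad
(\phi_L,\phi_R)=(x\xi_-,\xi_-)\quad(h=1)\,,
\end{equation}
where $h$ is the modulus of the total spin along $\mathbf n$. By the Fierz identities, the product of the two electromagnetic currents is $2st\,N$, with
\begin{equation}
N=(\xi_-\wedge\phi_L)^*(\xi_-'\wedge\phi_L')+(\xi_-^\dagger\phi_R')(\phi_R^\dagger\xi_-')\,.
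\end{equation}
Primes denote the incoming pair, and $\wedge$ is the antisymmetric product. In the scattering plane we choose $\xi_+=(\cos\frac\theta2,\sin\frac\theta2)$ and $\xi_-=(-\sin\frac\theta2,\cos\frac\theta2)$. With $\Theta=\theta-\theta'$ and $v=\sin^2(\Theta/2)$, the matrix in $h$ is
\begin{equation}
N=\begin{pmatrix}1-x^2v&\frac x2\sin\Theta\\[1mm]-\frac x2\sin\Theta&1-v\end{pmatrix}.
\label{eq:N}
\end{equation}
The Born amplitude is $8\pi\eta\,st\,N/(\omega^2|\mathbf n-\mathbf n'|^2)$, the phase space is $t\,d\Omega'/32\pi^2$, and $\delta$ is half of the transition operator. Hence
\begin{equation}
(\delta a)(\mathbf n)=\frac{\eta}{2\pi}\int d\Omega'\,\frac{N\,a(\mathbf n')}{|\mathbf n-\mathbf n'|^2}\,.
\label{eq:kernel}
\end{equation}
The forward divergence is the usual Coulomb phase. At fixed $s$ it is a multiple of the identity, so it drops out of Eq.~\eqref{eq:master}.

The partial waves are the integrals of $\eta N_{hh'}\,dv/2v$ over $0<v<1$, weighted with the corresponding Wigner function $d^J$. We subtract the $J=0$ phase $\delta_0$, for which $N_{00}d^0=1-x^2v$. For $J=1$ the subtracted integrands are $-2v(1-x^2v)$ for $hh'=00$, $-\sqrt2\,xv(1-v)$ for $01$, and $(1-v)^2-1+x^2v$ for $11$. This gives
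\begin{equation}
(\delta-\delta_0)_{J=1}=-\eta\begin{pmatrix}1-x^2/2&\sqrt2\,x/4\\ \sqrt2\,x/4&3/4-x^2/2\end{pmatrix}.
\label{eq:J1}
\end{equation}
The off-diagonal sign corresponds to the $J_z=0$ basis functions $(\cos\theta,0)$ and $(0,\sin\theta/\sqrt2)$. The eigenvalues are $-\eta\,(7-4x^2\pm\sqrt{1+8x^2})/8$, and both lie in $[-\eta,0]$ for $0\le x\le1$. Therefore, in operator norm,
\begin{equation}
\|\delta-\delta_0+\eta/2\|\le\eta/2\qquad\text{on states with }J\le1\,.
\label{eq:spread}
\end{equation}
As a check, one eigenvalue vanishes at $x=1$. The quark is then static, and a muon with $j=1/2$ must have the same phase for $J=0$ and $J=1$.

\subsection{The CP-odd muon spectrum}

For $m_\mu=0$, the only dimension-six operators that interfere with the SM amplitude are those in
\begin{equation}
\mathcal H=\frac{4G_F}{\sqrt2}V_{cb}\,
[\bar c\gamma^\lambda(C_LP_L+C_RP_R)b]\,[\bar\mu\gamma_\lambda P_L\nu]+{\rm h.c.}
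\label{eq:H}
\end{equation}
Write $a=C_LM_L+C_RM_R$ and $d\Gamma=3\Gamma_0\sum|a|^2ds\,dy$, where $\Gamma_0=G_F^2|V_{cb}|^2m_b^5/192\pi^3$ and the sum runs over spins. The usual traces give
\begin{equation}
\sum|M_L|^2=4(1-s)(s-r)\,,\quad \sum|M_R|^2=4y(1-y-r)\,,\quad
\sum M_L^*M_R=-4\sqrt r\,q^2\,.
\label{eq:traces}
\end{equation}
Here $q^2$ is the squared mass of the lepton pair. If $\theta$ is the angle between the muon and the antineutrino in the quark--muon frame,
\begin{equation}
q^2=y+r-s=(1-s)\,t\sin^2\frac\theta2\,,\qquad
y=\frac t2\,\big[1+s-(1-s)\cos\theta\big]\,.
\label{eq:kin}
\end{equation}

In this frame the $b$ quark and the antineutrino both move along the polar axis, and the antineutrino spinor is proportional to $\xi_-(0)$. After a Fierz transformation,
\begin{equation}
M_L\propto(\xi_-\wedge\phi_L)^*\,\big(\xi_-(0)\wedge b_L\big)\,,\qquad
M_R\propto\big(\phi_R^\dagger\,\xi_-(0)\big)\,(\xi_-^\dagger b_R)\,.
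\end{equation}
Thus $M_L$ is a pure $J=0$ wave, and it requires $h=0$ and $b_{L,R}\propto\xi_+(0)$. For this $b$ spin, the two helicity components of $M_R$ are proportional to
\begin{equation}
\Big(x\sin^2\frac\theta2,\ \frac12\sin\theta\Big)
=\frac x2\,(1,0)-\frac x2\,(\cos\theta,0)+\frac1{\sqrt2}\Big(0,\frac{\sin\theta}{\sqrt2}\Big)\,.
\end{equation}
By Eq.~\eqref{eq:J1}, the action of $\delta-\delta_0$ turns the $h=0$ component into $\eta xt\cos\theta/4$.\footnote{The corresponding phase $-\eta t/2$ agrees with the absorptive parts of the one-loop scalar and vector heavy-to-light form factors~\cite{BFPS}, continued above threshold.} We therefore obtain $\sum M_L^*(\delta-\delta_0)M_R$ from $\sum M_L^*M_R$ by replacing $\sin^2(\theta/2)$ with $\eta t\cos\theta/4$. Moreover $(\delta-\delta_0)M_L=0$, and the term in $|C_R|^2$ has no imaginary part, because a single operator conserves CP. The CP-odd density is
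\begin{equation}
-2\,{\rm Im}\sum a^*\delta a=2\eta\sqrt r\;\ImC\,(1-s)\,t^2\cos\theta\,.
\label{eq:density}
\end{equation}

At fixed $y\le1-r$, the range of $s$ is $u\le s\le y+r$, where $u=r/(1-y)$. Integrating, we find for $b$ (upper sign) and $\bar b$ (lower sign)
\begin{equation}
\frac1{\Gamma_0}\frac{d\Gamma}{dy}=y^2(1-u)^2\,\Phi(y)\pm6\eta\sqrt r\;\ImC\,g(y)\,,
\label{eq:spectrum}
\end{equation}
where CP-even corrections of order $\alpha$ are omitted, and
\begin{align}
\Phi&=2\big[3-2y+(3-y)u\big]|C_L|^2+12(1-y)|C_R|^2-12\sqrt r\,\ReC\,,\\
g&=\int_u^{y+r}ds\;t\,\big[(1+s)t-2y\big]\label{eq:gint}\\
&=y(1-u)\Big[1-\frac32(y+r)+\frac u2+\frac{r(1-y)}{y+r}\Big]-r(2-2y-r)\ln\frac{y+r}{u}\,.
\label{eq:g}
\end{align}
Since Eq.~\eqref{eq:density} is odd in $\cos\theta$, we have $\int g\,dy=0$, as CPT demands. For $r\to0$, $g$ tends to $y(1-3y/2)$.

For $c\to s\mu^+\nu$, the lepton current is right-handed when written in terms of the $\mu^+$ field. By parity, the same formulae hold with $C_L\leftrightarrow C_R$.

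\section{Bounds on direct CP violation in semileptonic $b$ and $c$ decays}
\label{sec:bounds}

We now bound $A_{\rm em}$ for three increasingly general classes of amplitudes, and then turn to $A_{\rm weak}$. We will use the following inequality, valid for $X,Y>0$ and $XY\ge Z^2$:
\begin{equation}
X|C_L|^2+Y|C_R|^2-2Z\,\ReC\ \ge\ 2\sqrt{XY-Z^2}\;|\ImC|\,.
\label{eq:form}
\end{equation}
It follows from $X|C_L|^2+Y|C_R|^2\ge2\sqrt{XY}\,|C_L^*C_R|$ and the Cauchy--Schwarz inequality.

\subsection{Vector currents}

Let $w$ be nondecreasing. At fixed $s$, $y$ decreases with $\cos\theta$, so Eq.~\eqref{eq:density} implies $\int wg\,dy\le0$. It is then enough to bound $-g$ from above. On the range of Eq.~\eqref{eq:gint} we have $t\ge y$, and there the expression $t[2y-(1+s)t]$ decreases with $t$. Hence
\begin{equation}
-g\le y^2\int_u^1(1-s)\,ds=\frac12\,y^2(1-u)^2\,.
\end{equation}
For the form $\Phi$ one has $XY-Z^2=12(3-2y)(2-2y+r)\ge36r$, so that $\Phi\ge12\sqrt r\,|\ImC|$. Inserting both inequalities in Eq.~\eqref{eq:spectrum} yields
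\begin{equation}
|A_{\rm em}|\le\frac\eta4=
\begin{cases}\alpha/6=0.12\%&(b)\,,\\ \alpha/12=0.06\%&(c)\,.\end{cases}
\label{eq:alpha6}
\end{equation}
This holds for all complex $C_{L,R}$, all quark masses and all nondecreasing acceptances. The constant cannot be lowered without restricting these. Indeed $-g/[y^2(1-u)^2]\to(1-r)^2/2$ at the endpoint, so a cut approaching the endpoint and couplings saturating Eq.~\eqref{eq:form} give $\eta(1-r)^2/(4\sqrt{1+2r})$.

\subsection{General contact interactions}

Consider next any sum of operators $(\bar q\,\Gamma Q)(\bar\mu\,\Gamma'\Psi)$, where $\Gamma,\Gamma'$ are Dirac matrices and $\Psi$ is a neutral spinor operator. It may create neutrinos, massive fermions of any width, or multiparticle invisible states. The tree amplitude is linear in the spinors of $q$ and $\mu$ and has no other dependence on $\mathbf n$. The pair is therefore produced with $J\le1$.

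Let $e$ and $p$ be the energy and momentum of the pair in the parent frame, so that $y=t(e-p\cos\theta)$. Expand $w=\sum_Lw_LP_L(\cos\theta)$ in Legendre polynomials. Since $\delta$ conserves $J$, only matrix elements of $W$ between states with $J\le1$ enter Eq.~\eqref{eq:master}. Those of $P_{L\ge3}$ vanish, and $P_0$ commutes with $\delta$. Two terms remain, both diagonal in $h$ and in $M=J_z$.
\begin{itemize}
\item For $M=h=0$, $P_1$ connects $J=0$ with $J=1$, with matrix element $1/\sqrt3$. Otherwise it is diagonal, with entries of modulus $|M|h/2$. Its norm is $1/\sqrt3$, and Eq.~\eqref{eq:spread} gives $\|[P_1,\delta]\|\le\eta/\sqrt3$.
\item $P_2$ acts only within $J=1$, with entries $(3M^2-2)(3h^2-2)/10$. At fixed $M$ these differ by at most $3/5$, and Eq.~\eqref{eq:J1} gives $\|[P_2,\delta]\|\le3\sqrt2\,x\eta/20$.
\end{itemize}
It follows that $|a^\dagger[W,\delta]a|\le\eta K\av{w}\,a^\dagger a$, where
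\begin{equation}
K=\frac{\sup k}{\av{w}}\,,\qquad k=\frac{|w_1|}{\sqrt3}+\frac{3\sqrt2}{20}\,x\,|w_2|\,.
\label{eq:K}
\end{equation}
The supremum runs over $s$ and over the mass of the invisible system.

We now split the final states into two sets, which neither $W$ nor photon exchange connects. The standard set contains the SM neutrino and a muon of the SM helicity. It is fed only by Eq.~\eqref{eq:H}. The other set is fed by scalar and tensor currents and by new invisible states. We call $f$ its share of $\Gamma_\mu$. It contributes at most $\eta Kf$ to $|A_{\rm em}|$.

For the standard set, Eqs.~\eqref{eq:kin} and \eqref{eq:density} give
\begin{equation}
a^\dagger i[W,\delta]a=2\eta\sqrt r\,\Gamma_0\,\ImC\int_r^1ds\,(1-s)^2t^3\,w_1\,,
\end{equation}
and $|w_1|\le\sqrt3K\av{w}$. The width of this set is
\begin{equation}
(1-f)\,\Gamma_\mu=\Gamma_0\big[F_0\,(|C_L|^2+|C_R|^2)-2F_1\ReC\big]\,,
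\end{equation}
with $F_0=1-8r+8r^3-r^4-12r^2\ln r$ and $F_1=2\sqrt r\,[1+9r-9r^2-r^3+6r(1+r)\ln r]$. Equation~\eqref{eq:form} then eliminates the couplings, and we arrive at
\begin{equation}
|A_{\rm em}|\le\eta K\,\big[f+\lambda\,(1-f)\big]\,,\qquad
\lambda=\sqrt{\frac{3r}{F_0^2-F_1^2}}\int_r^1ds\,(1-s)^2t^3\,.
\label{eq:contact}
\end{equation}

If only $0\le w\le w_{\max}$ is known, Eq.~\eqref{eq:contact} holds with $K$ replaced by $w_{\max}/(2\av{w})$. This follows from Eq.~\eqref{eq:spread}, together with $\|W-w_{\max}/2\|\le w_{\max}/2$ and $|w_1|\le3w_{\max}/4$.

\subsection{Arbitrary amplitudes}

A bound survives even if nothing is assumed about the amplitude for $Q\to q\mu+\text{neutrals}$. The matrix in Eq.~\eqref{eq:N} is the sum of $(tv/2)\,\sigma_3$ and of a rotation multiplied by $[(1-tv/2)^2-x^2v]^{1/2}$. Hence $\|N\|\le1$. With all variables other than $\mathbf n$ held fixed, Eq.~\eqref{eq:kernel} gives
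\begin{equation}
|a^\dagger[W,\delta]a|\le\frac\eta{2\pi}\int d\Omega\,d\Omega'\,
\frac{|w(y)-w(y')|}{|\mathbf n-\mathbf n'|^2}\,|a(\mathbf n)|\,|a(\mathbf n')|\,.
\end{equation}
The integral of $|\mathbf n-\mathbf n'|^{-2}$ over one azimuth is $\pi/|\cos\theta-\cos\theta'|$. We apply the Cauchy--Schwarz inequality to the two azimuthal integrals and change variables from $\cos\theta$ to $y$. The Jacobians cancel because the map is linear. A second application, to the remaining variables, gives
\begin{equation}
|A_{\rm em}|\le\frac{\eta}{2\av{w}}\int dy\,dy'\,
\left|\frac{w(y)-w(y')}{y-y'}\right|\sqrt{\rho(y)\rho(y')}\,.
\label{eq:general}
\end{equation}
The right-hand side involves only the acceptance and the CP-averaged spectrum.

\subsection{Weak rescattering and four-quark interactions}

The $Z'$ mechanism of Ref.~\cite{DGK} proceeds through $b\to c\bar ud$, followed by the SM annihilation $\bar ud\to\mu\bar\nu$. We allow any strength, phase and momentum dependence for the first step, and we include all annihilating pairs.

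For a massless pair the annihilation is a pure $J=1$ wave, with amplitude $4\sqrt2\,G_Fq^2d^1_{11}$ times a CKM factor. The matrix element of $\delta$ is $G_Fq^2/(6\sqrt2\pi)$ times that factor, and fermion masses only reduce it. The channels add in quadrature. There are two other lepton flavours, and by CKM unitarity the quarks count for at most $2N_c=6$. The block of $\delta$ that connects muonless and semimuonic states thus has norm at most $G_Fq^2_{\max}/3\pi$.

Write $a=a_\mu\oplus a_0$ for these two components. The numerator of Eq.~\eqref{eq:master} is at most $2\|Wa_\mu\|\,\|\delta a_0\|$ in modulus. Since $\|Wa_\mu\|^2=\av{w^2}\Gamma_\mu$ and $\|a_0\|^2=\Gamma_\mu(1-\mathcal B)/\mathcal B$,
\begin{equation}
|A_{\rm weak}|\le\frac{2G_Fq^2_{\max}}{3\pi}\,R_w\sqrt{\frac{1-\mathcal B}{\mathcal B}}\,,\qquad
R_w=\frac{\sqrt{\av{w^2}}}{\av{w}}\,.
\label{eq:weak}
\end{equation}
The $Z'$ mass and couplings have dropped out. The amplitude that enters the absorptive part is a physical decay amplitude, and the measured branching fraction limits its size.

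We neglect the other weak processes, namely elastic scattering and $\mu q\leftrightarrow\nu q'$. Their phases are of order $G_Fm_b^2/(2\sqrt2\pi)=3\times10^{-5}$ or less, about one percent of $\eta$. They connect semileptonic states only to each other and to rare modes with a neutrino pair.

\section{SM and NP values of $\Adirb$ and $\Adirc$}
\label{sec:num}

We take $m_b=4.8$~GeV and $r=1/16$ for $b\to c$, and $r=0$ for $c\to s$. In the SM, $C_R=f=0$. The term of order $\alpha$ then vanishes, and only the negligible effect of Ref.~\cite{BEGR} remains.

For a small complex right-handed coupling, the asymmetry in the $b\to c$ spectrum changes sign near $y=0.6$, and Eq.~\eqref{eq:spectrum} gives
\begin{equation}
A_{\rm em}[w=y]=-1.6\times10^{-4}\;{\rm Im}(C_R/C_L)\,.
\end{equation}
The coefficient becomes $-5.0\times10^{-4}$ at the partonic endpoint. For the total rate, the coefficient found in the left-right model of Ref.~\cite{BEGR} is $1.3\times10^{-5}$ in magnitude. Photon exchange therefore dominates even for a mild acceptance, and the ceiling of a few times $10^{-6}$ does not apply to the measured quantity.

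To evaluate Eq.~\eqref{eq:K} for $w=y^n$ with $n=2,3,4$, we need, respectively,
\begin{equation}
\begin{aligned}
|w_1|&=2t^2ep\,,&\quad&3t^3p\,(e^2+p^2/5)\,,&\quad&4t^4ep\,(e^2+3p^2/5)\,,\\
w_2&=2t^2p^2/3\,,&&2t^3ep^2\,,&&4t^4p^2(e^2+p^2/7)\,.
\end{aligned}
\end{equation}
At fixed $s$ these are largest for a massless invisible system, for which $e=(1+s)/2$ and $p=(1-s)/2$. Only a maximization over $s$ is left. For the averages $\av{w}$ and $\av{w^2}$ we use the SM spectral shapes, which describe the observed lepton spectra. These are Eq.~\eqref{eq:spectrum} with $C_R=0$ for beauty, and $\rho=12y^2(1-y)$ for charm. The results are given in Table~\ref{tab:K}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|ccc|ccc}
&\multicolumn{3}{c|}{$b\to c$}&\multicolumn{3}{c}{$c\to s$}\\
$n$&2&3&4&2&3&4\\
\hline\hline
$\av{y^n}$&0.412&0.292&0.215&0.400&0.286&0.214\\
$s$ at the maximum of $k$&0.39&0.50&0.58&0&0.24&0.40\\
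$\sup k$&0.176&0.172&0.163&0.289&0.272&0.264\\
$K$&0.43&0.59&0.76&0.72&0.95&1.23\\
$R_w$&1.13&1.22&1.32&1.16&1.28&1.41
\end{tabular}
\caption{Ingredients of the bounds \eqref{eq:contact} and \eqref{eq:weak} for the acceptance $w=y^n$.}
\label{tab:K}
\end{center}
\end{table}

We use $n=4$, which also covers any polynomial of degree at most four with positive coefficients. For beauty, $F_0=0.632$, $F_1=0.211$ and the integral in Eq.~\eqref{eq:contact} is $0.110$, so that $\lambda=0.080$. For charm, $\lambda=0$.\footnote{Keeping $m_s$ would give $\lambda\simeq0.04$ and add about $0.01\%$ to the charm bound. New modes with a $b\to u$ transition are covered by setting $r=0$ in $k$, and then count about 1.6 times as much in $f_b$.} Equation~\eqref{eq:weak} gives $1.3\times10^{-4}$ for beauty, with $\mathcal B\ge0.10$ and $q^2_{\max}=(3.6~{\rm GeV})^2$. It gives $3\times10^{-5}$ for charm, with $\mathcal B\ge0.08$ and $q^2_{\max}\le(1.5~{\rm GeV})^2$. Adding the contributions linearly, we obtain
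\begin{equation}
\boxed{\;|\Adirb|\le(0.043+0.34\,f_b)\%\,,\qquad|\Adirc|\le(0.003+0.30\,f_c)\%\,.\;}
\label{eq:final}
\end{equation}
No experimental limit on a CP-violating phase has been used.

For charm, even $f_c=1$ gives only a third of the central value in Eq.~\eqref{eq:need}. The shortfall does not depend on the contact form of the interaction. Equation~\eqref{eq:general} reduces to Euler Beta functions,
\begin{equation}
|A_{\rm em}|\le\frac\alpha6\,(n+3)(n+4)\sum_{j=0}^{n-1}B\big(j+2,\tfrac32\big)\,B\big(n+1-j,\tfrac32\big)\,,
\end{equation}
which equals $0.30\%$, $0.40\%$ and $0.48\%$ for $n=2,3,4$.

For beauty, Eq.~\eqref{eq:general} alone is too weak, and we do rely on the contact form. This is a mild restriction, because a tree-level mediator of the four-fermion vertex carries electric charge or colour and cannot be light. The central value in Eq.~\eqref{eq:need} then requires $f_b\gtrsim0.7$. Most semimuonic $b$ decays would have to be non-standard, contrary to the agreement of their rates and distributions with the SM~\cite{JS}. For example, Belle~II finds $\mathcal B(B\to Xe\nu)/\mathcal B(B\to X\mu\nu)=1.007\pm0.021$, against $1.006$ in the SM~\cite{BelleII}. Barring cancellations, this limits a muon-specific excess of hard leptons to about 4\% at $2\sigma$.

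As an illustration, take $f_b\le0.05$ and $f_c\le0.2$. Both asymmetries are then at most about $6\times10^{-4}$, roughly an order of magnitude below the ATLAS uncertainties. Even if all the bounds were saturated with the same sign, Eq.~\eqref{eq:shift} would give only $|\Delta\Aslb|\simeq0.21\%$. This is about a quarter of Eq.~\eqref{eq:D0} and, with the same conversion factors, less than half of the final D\O\ value.

\section{Conclusions}
\label{sec:end}

A direct CP asymmetry in an inclusive semileptonic muon sample requires the muon itself to rescatter. From this we have obtained the following results.
\begin{itemize}
\item With a realistic acceptance the leading effect is of order $\alpha$. For vector currents it is given by Eqs.~\eqref{eq:spectrum}--\eqref{eq:g}, and for rising acceptances it cannot exceed $\alpha/6$ in $b$ decays or $\alpha/12$ in $c$ decays.
\item Of the two mechanisms suggested in Ref.~\cite{DGK}, the widths of invisible fermions generate no asymmetry, and four-quark amplitudes of any strength generate at most about $10^{-4}$.
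\item For general contact interactions, Eq.~\eqref{eq:final} excludes $\Adirc\simeq1\%$. It allows $\Adirb\simeq0.3\%$ only if most of the semimuonic width is non-standard.
\end{itemize}

The vanishing of the asymmetry for a non-interacting muon is exact in QCD. The bounds hold at leading order, with corrections in $\alpha_s$, $\Lambda_{\rm QCD}/m_Q$ and $m_\mu/m_Q$ that we have not computed and that may be sizable for charm. The numbers in Eq.~\eqref{eq:final} also depend on our model of the acceptance. Equations~\eqref{eq:contact} and \eqref{eq:weak} can be evaluated with the true one.

We have included only photon exchange and weak annihilation in the rescattering of the muon. Any further process, such as a new force on the muon or the reabsorption of a real light boson, adds at most $2R_w\|\delta_{\rm new}\|/\sqrt{\mathcal B}$, by the argument leading to Eq.~\eqref{eq:weak}. To produce $\Adirb=0.28\%$ by itself it would need $\|\delta_{\rm new}\|>3\times10^{-4}$, about twenty times the largest weak annihilation amplitude. Short of such an interaction, the bulk of the D\O\ asymmetry must have a source other than direct CP violation in semileptonic decays.

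\begin{thebibliography}{99}
\bibitem{D011} V.~M.~Abazov {\it et al.} (D\O), Phys.\ Rev.\ D {\bf 84} (2011) 052007, arXiv:1106.6308.
\bibitem{D013} V.~M.~Abazov {\it et al.} (D\O), Phys.\ Rev.\ D {\bf 89} (2014) 012002, arXiv:1310.0447.
\bibitem{BH} G.~Borissov and B.~Hoeneisen, Phys.\ Rev.\ D {\bf 87} (2013) 074020, arXiv:1303.0175.
\bibitem{DGK} S.~Descotes-Genon and J.~F.~Kamenik, Phys.\ Rev.\ D {\bf 87} (2013) 074036, arXiv:1207.4483.
\bibitem{Gedalia} O.~Gedalia, G.~Isidori, F.~Maltoni, G.~Perez, M.~Selvaggi and Y.~Soreq, Phys.\ Rev.\ Lett.\ {\bf 110} (2013) 232002, arXiv:1212.4611.
\bibitem{ATLAS} ATLAS Collaboration, JHEP {\bf 02} (2017) 071, arXiv:1610.07869.
\bibitem{PT} A.~Pais and S.~B.~Treiman, Phys.\ Rev.\ D {\bf 12} (1975) 2744.
\bibitem{BEGR} S.~Bar-Shalom, G.~Eilam, M.~Gronau and J.~L.~Rosner, Phys.\ Lett.\ B {\bf 694} (2011) 374, arXiv:1008.4354.
\bibitem{GR} M.~Gronau and J.~L.~Rosner, arXiv:1509.01109.
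\bibitem{ABES} D.~Atwood, S.~Bar-Shalom, G.~Eilam and A.~Soni, Phys.\ Rept.\ {\bf 347} (2001) 1, hep-ph/0006032.
\bibitem{JTW} J.~D.~Jackson, S.~B.~Treiman and H.~W.~Wyld, Nucl.\ Phys.\ {\bf 4} (1957) 206.
\bibitem{Bigi} D.~Bigi, M.~Bordone, P.~Gambino, U.~Haisch and A.~Piccione, arXiv:2309.02849.
\bibitem{GH} J.-M.~G\'erard and W.-S.~Hou, Phys.\ Rev.\ Lett.\ {\bf 62} (1989) 855; L.~Wolfenstein, Phys.\ Rev.\ D {\bf 43} (1991) 151.
\bibitem{BFPS} C.~W.~Bauer, S.~Fleming, D.~Pirjol and I.~W.~Stewart, Phys.\ Rev.\ D {\bf 63} (2001) 114020, hep-ph/0011336.
\bibitem{JS} M.~Jung and D.~M.~Straub, JHEP {\bf 01} (2019) 009, arXiv:1801.01112.
\bibitem{BelleII} L.~Aggarwal {\it et al.} (Belle II), Phys.\ Rev.\ Lett.\ {\bf 131} (2023) 051804, arXiv:2301.08266.
\end{thebibliography}

\end{document}
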